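# A short proof that a random embedding of $K_n$ has $2\ln n+O(1)$ faces on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campion Loth, Halasz, Masařík, Mohar and Šámal proved that the expected number of faces in a random orientable embedding of $K_n$ is at most $10\ln n+2$, and at most $3.65\ln n$ for $n\ge e^{e^{16}}$. Their proof is long and computer-assisted. We give an elementary two-page proof of the bound $2\ln n+11$ for all $n$. It yields their theorem and proves a conjecture of Mauk and Stahl. A supplementary argument gives the matching lower bound $2\ln n-11$.

## 1. Introduction

Let $G$ be a connected simple graph. A *random embedding* of $G$ is obtained by choosing, independently for each vertex $v$, a uniformly random cyclic permutation $\pi_v$ of the neighbours of $v$, called its *rotation*. A *dart* is an ordered pair of adjacent vertices. The *faces* are the cycles of the permutation
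$$(u,v)\longmapsto (v,\pi_v(u))$$
of the darts; see [5]. Write $F(G)$ for the number of faces, with $F(K_1)=1$.

### Previous results

Stahl [6] proved that $\mathbb E F(K_n)\le n+\ln n$. Mauk and Stahl [4, p. 289] conjectured that $\mathbb E F(K_n)\le 2\ln n+O(1)$. Campion Loth and Mohar [2] proved an $O(n)$ bound for every simple graph on $n$ vertices.

To my knowledge, the best bounds for $K_n$ are those of Campion Loth, Halasz, Masařík, Mohar and Šámal [1]. Their main theorem [1, Theorem 1.5] states that
$$\mathbb E F(K_n)\le 10\ln n+2\quad(n\ge1),\qquad \mathbb E F(K_n)\le 3.65\ln n\quad\big(n\ge e^{e^{16}}\big).\tag{1}$$
They also prove the upper bound $5\ln n+5$ for $n\le 40748$, and the lower bound $\mathbb E F(K_n)>\frac12\ln n-2$ for all $n$.

Their proof of (1) adds the vertices one at a time. It uses two random processes, a second moment estimate, Hoeffding's inequality, induction on $n$, a four-part analysis of a triple sum, and a computer calculation for $n\le 40748$. I know of no other proof of a logarithmic upper bound.

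### What is new

**Theorem 1.** *For every $n\ge1$,*
$$2\ln n-11<\mathbb E F(K_n)<2\ln n+11.$$

The upper bound proves the Mauk–Stahl conjecture. It also gives (1), with $e^{e^{16}}$ replaced by $800$. We deduce it from a bound that needs only a minimum degree condition.

**Theorem 2.** *Let $q\ge 6$ be an integer. If $G$ is a connected simple graph with $m$ edges and minimum degree at least $q+1$, then*
$$\mathbb E F(G)\le \frac{2m}{q^2}\Big(\ln m+8-\frac{24}{q}\Big).$$

Section 2 contains the entire proof of Theorem 2, of the upper bound in Theorem 1, and of (1). It uses no outside results and no computer. The other two sections are supplements. Section 3 proves the lower bound in Theorem 1. Section 4 proves the conjecture of [1, Section 9] that $\mathbb E F(G)=\Theta(\log n)$ for graphs of minimum degree $\Omega(n)$. The separate results of [1] on random graph models are not treated here.

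### The idea

We follow only one face, starting from a random dart. To close at a given time, the face must make two prescribed steps. Each has probability at most about $1/q$, unless the face has already visited the current vertex many times. Since the starting dart is uniform on its face, the average effect of these repeated visits is controlled by the time of the *second* return to the starting vertex. A quick second return again requires two prescribed steps, so one lemma handles both questions.

Exposing a rotation one value at a time is standard and is used in [1, 6]. Rooted faces are counted, in the configuration model, in [1, Section 8]. The averaging of return times in Lemma 4 is a finite form of Kac's recurrence lemma [3].

## 2. The upper bound

Let $G$, $m$ and $q$ be as in Theorem 2. Choose a uniformly random dart $(x_0,x_1)$, the *root*, independently of the rotations. Trace its face in both directions by the rule
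$$x_{i+1}=\pi_{x_i}(x_{i-1})\qquad(i\in\mathbb Z).$$
Let $L$ be the length of this face, which is the period of $(x_i)$. Let $K$ be the number of visits to $x_0$ in one period. A face of length $k$ contains $k$ of the $2m$ darts, so
$$\mathbb E F(G)=2m\,\mathbb E[1/L].\tag{2}$$

We use two simple facts.

* Given the rotations, each dart $(x_i,x_{i+1})$ is uniformly distributed. Hence the law of the sequence $(x_i)$ is invariant under shifts.
* Two visits to the same vertex are at least three steps apart, because $G$ has no loops and no $\pi_v$ has a fixed point. In particular, $3\le L\le 2m$.

For $t\ge1$ put
$$b_t=\#\{i:0<i<t,\ x_i=x_t\},\qquad w_t=\max(q-b_t,\,0).$$

### One step of the walk

The event $L\ge t$ says that the first $t$ darts are distinct, so it is determined by $x_0,\dots,x_t$. Condition on values of $x_0,\dots,x_t$ for which it holds, and let $v=x_t$. The conditioning prescribes exactly $b_t$ values of $\pi_v$, and $\pi_v(x_{t-1})$ is not one of them.

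Draw an arrow $u\to\pi_v(u)$ for each prescribed value. The arrows link the neighbours of $v$ into $\deg v-b_t$ directed paths, some possibly consisting of one vertex. One of these paths ends at $x_{t-1}$. The completions of $\pi_v$ correspond to the cyclic orders of the paths, and they are equally likely. Therefore:

> **(★)** If there are at least two paths, then $x_{t+1}$ is uniformly distributed over the first vertices of the $\deg v-1-b_t$ paths that do not end at $x_{t-1}$.

**Lemma 3 (two prescribed steps).** *For $1\le s<t$ and $j\in\{0,1\}$,*
$$\mathbb E\big[w_sw_t\,\mathbf 1\{L\ge t,\ x_{s+1}=x_0,\ x_{t+1}=x_j\}\big]\le1.$$

*Proof.* Put
$$U=w_s\mathbf 1\{L\ge s,\ x_{s+1}=x_0\},\qquad V=w_t\mathbf 1\{L\ge t,\ x_{t+1}=x_j\}.$$
If $L\ge t$ and $w_t>0$, then by (★) there are at least $w_t$ equally likely choices for $x_{t+1}$. Hence $\mathbb E[V\mid x_0,\dots,x_t]\le1$. In the same way, $\mathbb E U\le1$. Since $U$ is determined by $x_0,\dots,x_t$, we get $\mathbb E[UV]\le\mathbb E U\le1$. ∎

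### Repeated visits

Let $T$ be the second smallest $t>0$ with $x_t=x_0$. Note that $T\ge6$.

**Lemma 4.**
$$\mathbb E\Big[\frac{K-1}{L}\Big]\ \le\ 2\,\mathbb E\Big[\frac{\mathbf 1\{K\ge2\}}{T}\Big]\ \le\ \frac4q-\frac{12}{q^2}.$$

*Proof.* Condition on the rotations, on the face containing the root, and on the vertex $x_0$. This fixes $K$ and $L$, and the root is uniform among the $K$ darts of the face that leave $x_0$. These darts cut the face into $K$ segments, and $T$ is the total length of two consecutive segments. So $T$ has conditional mean $2L/K$. By convexity, $2/T$ has conditional mean at least $K/L$. As $K-1\le K\,\mathbf 1\{K\ge2\}$, the first inequality follows.

Now let $6\le t<q$. If $K\ge2$ and $T=t$, then $L\ge t$ and $x_s=x_t=x_0$ for some $s$ with $3\le s<t$. We always have $b_i\le i/2$, so
$$w_{s-1}w_{t-1}\ge(q-t/2)^2\ge q(q-t).$$
Applying Lemma 3 at times $s-1$ and $t-1$, and summing over $s$, gives
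$$\mathbb P(K\ge2,\ T=t)\le\frac{t}{q(q-t)}.$$
Consequently
$$\mathbb E\Big[\frac{\mathbf 1\{K\ge2\}}{T}\Big]\le\frac1q+\sum_{6\le t<q}\Big(\frac1t-\frac1q\Big)\frac{t}{q(q-t)}=\frac1q+\frac{q-6}{q^2}.\qquad∎$$

### Proof of Theorem 2

Let $K'$ be the number of visits to $x_{-1}$ in one period, and fix $k\ge3$. On the event $L=k$ we have
$$x_k=x_0,\qquad x_{k+1}=x_1,\qquad b_{k-1}=K'-1,\qquad b_k=K-1.$$
Moreover,
$$w_{k-1}w_k\ge q^2-q(b_{k-1}+b_k).$$
This follows by expanding the product if $b_{k-1},b_k\le q$, and otherwise the right side is negative.

By shift invariance, $(L,K')$ has the same law as $(L,K)$. So Lemma 3 at times $k-1$ and $k$ gives
$$q^2\,\mathbb P(L=k)\le1+2q\,\mathbb E\big[(K-1)\mathbf 1\{L=k\}\big].\tag{3}$$
Divide by $k$, sum over $3\le k\le2m$, and apply Lemma 4:
$$q^2\,\mathbb E[1/L]\le\sum_{k=3}^{2m}\frac1k+2q\,\mathbb E\Big[\frac{K-1}{L}\Big]\le\ln m+8-\frac{24}q.$$
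By (2), this is the theorem. ∎

### Proof of the upper bound in Theorem 1, and of (1)

For $n\ge8$, apply Theorem 2 with $q=n-2$ and $2m=(q+1)(q+2)$. We have
$$\ln m<2\ln n,\qquad \frac{2m}{q^2}\le1+\frac4q,\qquad \frac{2m}{q^2}\Big(1-\frac3q\Big)=\frac{q^3-7q-6}{q^3}<1.$$
Hence
$$\mathbb E F(K_n)<2\ln n+\frac{8\ln n}{n-2}+8<2\ln n+11,$$
because the middle term is decreasing in $n$ and is less than $2.8$ at $n=8$.

For $n=1,\dots,7$, the number of faces is at most $1,1,2,4,6,10,14$ respectively, since faces have length at least $3$ when $n\ge3$. These numbers are less than each of $2\ln n+11$, $\ 5\ln n+5$ and $10\ln n+2$.

Finally, $2\ln n+11\le5\ln n+5\le10\ln n+2$ for $n\ge8$, and $2\ln n+11\le3.65\ln n$ for $n\ge800$. This proves (1), and also the bound $5\ln n+5$ for all $n$. ∎

## 3. Supplement: the matching lower bound

If $n\le401$, then $F(K_n)\ge1>2\ln n-11$. So let $G=K_n$ with $q=n-2\ge400$, and keep the notation of Section 2. Every choice allowed by (★) now has probability at least $1/q$. Put
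$$a_t=\#\{i:0<i<t,\ x_i=x_0\}.$$

**Lemma 5.** *For $t\ge1$,*
$$q^2\,\mathbb P(L=t+2)\ge\mathbb P(L\ge t,\ x_t\ne x_0)-\frac2q-\frac3q\,\mathbb E\big[a_t\mathbf 1\{L\ge t\}\big].$$

*Proof.* Condition on $x_0,\dots,x_t$ with $L\ge t$ and $x_t\ne x_0$. Call a vertex $y$ *fresh* if $y\ne x_0$ and this walk has not used the edge $x_0y$ in either direction. At most $2+2a_t$ vertices are not fresh. By (★), $x_{t+1}$ is fresh with probability at least $(q-b_t-2-2a_t)/q$.

Suppose that $y=x_{t+1}$ is fresh. Then $L\ge t+2$, since $x_t,x_{t+1}\ne x_0$, and we can apply (★) twice more.

* At $y$, the vertex $x_0$ forms a path by itself, and $x_0\ne x_t$. So $x_{t+2}=x_0$ with probability at least $1/q$.
* Then, at $x_0$, the vertex $y$ forms a path by itself. The vertex $x_1\neq y$ begins another path, because the root dart has not been repeated. So $x_{t+3}=x_1$ with probability at least $1/q$.

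If both steps occur, then $L=t+2$. To finish, take expectations and use
$$\mathbb E\big[b_t\mathbf 1\{L\ge t\}\big]=\mathbb E\big[a_t\mathbf 1\{L\ge t\}\big].$$
This identity holds because $\mathbb P(L\ge t,\,x_i=x_t)=\mathbb P(L\ge t,\,x_0=x_{t-i})$ by shift invariance. ∎

Let $0=T_0<T_1<T_2<\cdots$ be the nonnegative times of the visits to $x_0$. For $j\ge1$ put $Y_j=\mathbf 1\{K\ge j\}/T_j$. Then $Y_1\le1/3$, and $Y_j=0$ for $j>q+1$.

**Lemma 6.** *For $j\ge1$ we have $\mathbb E Y_{j+1}\le 4/(qj)$.*

*Proof.* The $j$ numbers $T_{i+2}-T_i$ with $0\le i<j$ have sum at most $2T_{j+1}$. By convexity,
$$\frac{j^2}{2}\,Y_{j+1}\le\sum_{i=0}^{j-1}\frac{\mathbf 1\{K\ge2\}}{T_{i+2}-T_i}.$$
For fixed rotations, moving the root forward to the next visit to $x_0$ permutes the darts and preserves $K$. So each summand has the law of $\mathbf 1\{K\ge2\}/T$, whose mean is at most $2/q$ by Lemma 4. ∎

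*Proof of the lower bound in Theorem 1.* Let $M=q^2/4$. All sums over $t$ below range over the integers $1\le t\le M$. Divide the inequality of Lemma 5 by $t+2$ and sum. Since $2m\ge q^2$ and $\sum_t1/(t+2)\ge\ln(M/3)$, equation (2) gives
$$\mathbb E F(K_n)\ge\Big(1-\frac2q\Big)\ln\frac{q^2}{12}-A-B-\frac{3C}q,$$
where
$$A=\sum_t\frac{\mathbb P(L<t)}t,\qquad B=\sum_t\frac{\mathbb P(L\ge t,\,x_t=x_0)}t,\qquad C=\sum_t\frac{\mathbb E[a_t\mathbf 1\{L\ge t\}]}t.$$

Summing (3) over $3\le k<t$ and using Lemma 4, we get
$$q^2\,\mathbb P(L<t)\le t+2qt\,\mathbb E[(K-1)/L]\le9t.$$
Thus $A\le9/4$. Next, Lemma 6 gives
$$B\le\sum_{j\ge1}\mathbb E Y_j\le\frac13+\frac{4(1+\ln q)}q.$$
Finally, the visit at time $T_j$ contributes to $\sum_t a_t\mathbf 1\{L\ge t\}/t$ only if $1\le j\le K$. Its contribution is then at most $\sum_{T_j<t\le M}1/t\le\ln(1+M/T_j)$. By concavity and Lemma 6,
$$C\le\sum_{j\ge1}\ln(1+M\,\mathbb E Y_j)\le2\ln q+\sum_{j=1}^q\ln\Big(1+\frac qj\Big)=2\ln q+\ln\binom{2q}q\le2\ln q+q\ln4.$$

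Combining these estimates,
$$\mathbb E F(K_n)\ge2\ln q-\Big(\ln12+\frac94+\frac13+3\ln4\Big)-\frac{14\ln q+4}q.$$
The bracket is less than $9.3$. For $q\ge400$, the last fraction is less than $0.3$ and $2\ln q\ge2\ln n-0.01$. Hence $\mathbb E F(K_n)>2\ln n-11$. ∎

This also recovers the lower bound $\frac12\ln n-2$ of [1]: use $F(K_n)\ge1$ if $\ln n<6$, and Theorem 1 otherwise.

## 4. Supplement: dense graphs

**Corollary 7.** *Fix $c>0$. Connected simple graphs $G$ with $n$ vertices and minimum degree $\delta\ge cn$ satisfy $\mathbb E F(G)=\Theta(\log n)$, with constants depending only on $c$.*

*Proof.* We may assume that $n$ is large. The upper bound follows from Theorem 2 with $q=\delta-1$. For the lower bound we count faces with no repeated vertex, as is done for $K_n$ in [1, Section 6].

Let $P$ be the transition matrix of the simple random walk on $G$, and let $\ell$ be even with $4\le\ell\le c\sqrt n$. Give a closed walk $v_0v_1\cdots v_{\ell-1}v_0$ the weight $\prod_i1/\deg v_i$. The total weight of these walks is $\operatorname{tr}P^\ell$. This is at least $1$, since the eigenvalues of $P$ are real and include $1$.

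Every entry of $P^s$ with $s\ge1$ is at most $1/\delta$. So for fixed $i<j$, the walks with $v_i=v_j$ have total weight
$$\sum_vP^{j-i}(v,v)\,P^{\ell-j+i}(v,v)\le n/\delta^2.$$
The walks with distinct vertices therefore have total weight at least $1-\binom\ell2n/\delta^2\ge1/2$.

Each such walk is a face with probability $\prod_i1/(\deg v_i-1)$, which exceeds its weight, and each such face arises from $\ell$ walks. So the expected number of faces of length $\ell$ is at least $1/(2\ell)$. Summing over $\ell$ gives $\mathbb E F(G)=\Omega(\log n)$. ∎
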